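\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\Syp}[1]{\mathbf{Sp}(#1)}
\newcommand{\Un}[1]{\mathbf{U}(#1)}
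\newcommand{\GL}{\mathbf{GL}_n(\C)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}

\title[Rational polyharmonic functions]
{Rational polyharmonic functions on the\\ compact Lie groups and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact semisimple Lie group of dimension $d$ and rank $\ell$ carries a rational proper $r$-harmonic function if and only if $r\le 1+(d-\ell)/2$. We find the exact range of $r$ on every Riemannian symmetric space of compact type, both for rational and for algebraic functions. We also determine all polyharmonic quotients of two linear combinations of $k\times k$ minors on $\SU n$. In particular, every quotient of two such minors is biharmonic, as was anticipated by Gudmundsson, Montaldo and Ratto.
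\end{abstract}

\maketitle

\section{Introduction}

We begin with an example on $\SU3$. A generic element has a Gauss decomposition $z=n_-\,\mathrm{diag}(t_1,t_2,t_3)\,n_+$. Let $x_1,x_2$ be the subdiagonal entries of $n_-$, let $y_1,y_2$ be the superdiagonal entries of $n_+$, and put $u_j=x_jy_j$ and $q_j=t_{j+1}/t_j$. These are rational functions of $z$. The Laplace--Beltrami operator $\tau$ is minus the Casimir operator $\sum_aE_{aa}^2+\sum_{a<b}(E_{aa}-E_{bb}+2E_{ba}E_{ab})$. Hence, for a polynomial $\varphi(x,y)$,
$$
\tau(q_1^iq_2^j\varphi)=-2q_1^iq_2^j\Big(i^2-ij+j^2-i-j
+q_1\frac{\partial^2}{\partial x_1\partial y_1}
+q_2\frac{\partial^2}{\partial x_2\partial y_2}\Big)\varphi .
$$
Recall that $f$ is \emph{proper $r$-harmonic} if $\tau^r(f)=0$ and $\tau^{r-1}(f)\not\equiv0$, and \emph{polyharmonic} if it is annihilated by some power of $\tau$. Four applications of the formula give the following.

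\begin{proposition}
The rational function
$$f=u_1^2u_2^2-q_1^2u_2^2-q_2^2u_1^2-32\,q_1q_2u_1u_2$$
satisfies $\tau^2(f)=96\,q_1q_2(q_1u_2+q_2u_1-3q_1q_2)$ and $\tau^3(f)=-384\,q_1^2q_2^2$. It is proper $4$-harmonic on an open and dense subset of $\SU3$.
\end{proposition}

We shall see that no rational, or even algebraic, polyharmonic function on $\SU3$ has higher order.

\smallskip

Gudmundsson, Montaldo and Ratto \cite{GMR} found proper biharmonic quotients of linear forms on $\SU n$, $\SO n$ and $\Syp n$, and of $2\times2$ minors on $\SU n$. Many more rational biharmonic functions on these groups were obtained in \cite{Gud-SU2} and \cite{GSi}. Proper $r$-harmonic functions of every order are known on the classical groups \cite{GSo} and on many symmetric spaces \cite{GG,Gud-sph,GSS1,GSS2}, but these involve logarithms. To our knowledge, this literature contains no rational example of order $r\ge3$ on a compact simple Lie group, and no bound for the order.

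In Theorem~\ref{thm-groups} we show that a compact connected semisimple Lie group $M$ carries a rational proper $r$-harmonic function if and only if
$$
r\le 1+\tfrac12(\dim M-\rank M).
$$
No assumption is made on the denominator, and the bound persists for algebraic functions. This is a case of Theorem~\ref{thm-symmetric}, which gives the exact range of $r$ for all symmetric spaces of compact type. Among the irreducible ones, only the spheres and real projective spaces of even dimension have no rational proper biharmonic function.

In Theorem~\ref{thm-minors} we return to the quotients $P/Q$ of \cite{GMR}, where now $P$ and $Q$ are arbitrary linear combinations of $k\times k$ minors on $\SU n$. We decide exactly when $P/Q$ is harmonic, biharmonic or polyharmonic. This contains Theorems 4.2 and 7.2 of \cite{GMR}, and it proves the extension to all $k$ proposed there in Remark 7.4. For $k=1$, the biharmonicity of $P/Q$ for $Q$ of rank one is in \cite{GSi}.

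Several of our tools have a history. Removing apparent poles by means of commuting operators is familiar from the theory of Harish-Chandra series, see \cite{Opd}. The series of Section~\ref{sec-construction} are the Whittaker series of Goodman--Wallach \cite{GW} and Hashizume \cite{Has}, and we combine them by divided differences in the manner of \cite{BGG}. For groups, the closest work in representation theory is that of Styrkas \cite{Sty}, who describes the regular functions on the big Bruhat cell by big projective modules. Together with Soergel's description of the endomorphisms of these modules \cite{Soe}, this offers another route to Jordan blocks of the Casimir operator on that particular ring. Our proofs do not use these two papers.

\section{Rational functions and the duality}\label{sec-duality}

Let $M=U/K$ be a Riemannian symmetric space of compact type with base point $o$. We take $U$ compact and simply connected, and write $\mathfrak u=\fk+i\fp$ for the decomposition of its Lie algebra under the involution $\theta$. A \emph{representative function} on $M$ has the form $uK\mapsto\xi(\pi(u)v)$, where $\pi$ is a finite-dimensional representation of $U$, $v$ is a $K$-fixed vector and $\xi$ is a linear form. When $M$ is a group, these are the linear combinations of matrix coefficients of $M$.

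\begin{definition}
A \emph{rational} function on $M$ is a quotient of two representative functions, defined where the denominator does not vanish. An \emph{algebraic} function is a complex-valued real analytic function, on a connected open subset of $M$, which satisfies a non-trivial polynomial equation with representative coefficients.
\end{definition}

Both classes are stable under $U$ and under $\tau$. By homogeneity and analyticity, it is enough to study germs at $o$.

Let $G\subset U^\C$ be the connected group with Lie algebra $\fg=\fk+\fp$, and let $X=G/K_0$ be the non-compact dual of $M$. Analytic continuation gives an isomorphism $f\mapsto f^*$ between the algebras of analytic germs at the base points of $M$ and $X$, and
\begin{equation}\label{eq-duality}
\tau(f^*)=-\tau(f)^*,
\end{equation}
see \cite[Section 8]{GMR}.

Let $G=NAK_0$ be an Iwasawa decomposition, with restricted roots $\Sigma\subset\fa^*$, simple roots $\alpha_1,\dots,\alpha_\ell$, Weyl group $W$ and $\rho=\frac12\sum_{\alpha\in\Sigma^+}(\dim\fg_\alpha)\alpha$. Then
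$$R=\{2\alpha\mid \alpha\in\Sigma,\ \alpha/2\notin\Sigma\}$$
is a reduced root system with Weyl group $W$ and simple roots $a_j=2\alpha_j$. We extend the scalar product bilinearly to $\fa^*_\C$ and write $|\nu|^2=\la\nu,\nu\ra$. For $a\in R$ we put $\nu_a=2\la\nu,a\ra/|a|^2$, so that the reflection in $a$ is $s_a\nu=\nu-\nu_aa$. The quantity that governs our problem is
\begin{equation}\label{eq-m}
m(\nu)=\#\{a\in R^+\mid \nu_a\in\Z\setminus\{0\}\}.
\end{equation}
Let $L$ be the lattice spanned by $R$, let $L_\Q$ be its rational span, and let
$$\hat L=\{\mu\mid\mu_a\in\Z\text{ for all }a\in R\},\qquad L^+=\textstyle\sum_j\Z_{\ge0}\,a_j.$$
We write $\beta\le\gamma$ when $\gamma-\beta\in L^+$.

We use the coordinates $(n,H)\mapsto n\exp(H)\cdot o$ on $X$ and denote the function $e^{\mu(H)}$ by $e^\mu$. Choose orthonormal bases $X_{\alpha,i}$ of the spaces $\fg_\alpha\subset\fn+\fa\cong T_oX$, and view them as left-invariant vector fields on $N$. The formula for the Laplacian of a left-invariant metric on $NA$ gives, for a function $\varphi$ on $N$,
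\begin{equation}\label{eq-tau}
\tau(\varphi\,e^{\rho+\nu})=(|\nu|^2-|\rho|^2)\,\varphi\,e^{\rho+\nu}
+\sum_{\alpha\in\Sigma^+}\sum_i X_{\alpha,i}^2(\varphi)\,e^{\rho+\nu+2\alpha}.
\end{equation}
For a subgroup $\Lambda\subset L_\Q$, let $\cF(\Lambda)$ be the field of quotients of finite sums $\sum_{\mu\in\Lambda}\varphi_\mu e^\mu$, where the $\varphi_\mu$ are polynomials in exponential coordinates on $N$.

\begin{lemma}\label{lem-fields}
The dual of a rational function on $M$ belongs to $\cF(\hat L)$. Every element of $\cF(L)$ is the dual of a rational function on $M$.
\end{lemma}

\begin{proof}
Split a $K$-fixed vector into $\fa$-weight vectors, $v=\sum v_\mu$. The dual of the corresponding representative function is $\sum_\mu\xi(\pi(n)v_\mu)e^\mu$. Given $a=2\alpha\in R$, choose an $\mathfrak{sl}_2$-triple $E,H_\alpha,-\theta E$ with $E\in\fg_\alpha$. The element $\exp(\pi iH_\alpha)=\exp(\pi(E+\theta E))$ lies in $K_0$, so it fixes $v$. It multiplies $v_\mu$ by $e^{2\pi i\mu_a}$. Hence only weights $\mu\in\hat L$ occur.

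The map $S(uK)=\Ad(u)\,\theta\Ad(u)^{-1}\theta$ is well defined on $M$, and its entries are representative functions. In a suitably ordered orthonormal basis of $\fa$-weight vectors of $\fg$, its dual is
$$S^*=\Ad(n)\Ad(\exp 2H)\Ad(n)^t,$$
with $\Ad(n)$ unipotent triangular and the middle factor diagonal. These Gauss factors depend rationally on $S^*$. So the functions $e^{2\alpha}$ and the coordinates of $\log n$ are rational in the entries of $S^*$.
\end{proof}

\section{The upper bound}\label{sec-bound}

Let $\mathbb D(X)$ be the algebra of $G$-invariant differential operators on $X$. Let $\cU$ be the enveloping algebra of $\fn_\C$, acting on functions on $N$ by left-invariant operators.

\begin{lemma}\label{lem-operators}
For $D\in\mathbb D(X)$ there is a finite expansion
$$D(\varphi\,e^{\rho+\nu})=\sum_{\beta\in L^+}(D_\beta(\nu)\varphi)\,e^{\rho+\nu+\beta},$$
where the $D_\beta$ are $\cU$-valued polynomials. The map $D\mapsto D_0$ is an algebra isomorphism onto the $W$-invariant scalar polynomials on $\fa^*_\C$.
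\end{lemma}

\begin{proof}
The Poincar\'e--Birkhoff--Witt theorem for $\fg=\fn+\fa+\fk$ gives such an expansion with $\beta\in\sum\Z_{\ge0}\alpha_j$ and $D_\beta(\nu)$ of $\fa$-weight $\beta$. The assertion about $D_0$ is Harish-Chandra's theorem \cite[Chapter II, \S5]{Hel}.

Fix $j$. Multiply each $\fa$-weight space of $\fg$ by $\pm1$, according to the parity of the coefficient of $\alpha_j$ in the weight. This is an automorphism of $\fg$ commuting with $\theta$. It transforms $D$ into an invariant operator $D'$ with $D'_\beta=\pm D_\beta$, the sign being given by the same rule. Since $D'_0=D_0$, we have $D'=D$. Thus $D_\beta=0$ unless all coefficients of $\beta$ are even, that is, $\beta\in L^+$.
\end{proof}

Call a finite set $B\subset L$ \emph{convex} if $\beta\le\gamma\le\delta$ and $\beta,\delta\in B$ imply $\gamma\in B$. For such a set, the triangular matrices
$$D^B(\nu)=\big(D_{\gamma-\beta}(\nu+\beta)\big)_{\gamma,\beta\in B}$$
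define an algebra homomorphism $D\mapsto D^B$. The diagonal entries of $\tau^B$ are the pairwise distinct scalar polynomials $c_\beta(\nu)=|\nu+\beta|^2-|\rho|^2$. Hence there is a unique unipotent triangular matrix $\Theta$ over $\cU\otimes\C(\nu)$ such that $\Theta^{-1}\tau^B\Theta=\mathrm{diag}(c_\beta)$. Each $\Theta^{-1}D^B\Theta$ commutes with this matrix, so it is diagonal too. Writing $\Pi_\beta=\Theta E_{\beta\beta}\Theta^{-1}$, we obtain
\begin{equation}\label{eq-spectral}
D^B(\nu)=\sum_{\beta\in B}D_0(\nu+\beta)\,\Pi_\beta(\nu).
\end{equation}

\begin{lemma}\label{lem-poles}
The projection $\Pi_\beta(\nu)$ becomes polynomial in $\nu$ after multiplication by $\prod((\nu+\beta)_a+k)$, where the product is over all $a\in R^+$ and $k\in\Z\setminus\{0\}$ with $\beta+ka\in B$.
\end{lemma}

\begin{proof}
For each $\gamma\in B\setminus\{\beta\}$ choose a $W$-invariant polynomial $p_\gamma$. Let $D$ be the operator with $D_0=p_\gamma$, and form $D^B(\nu)-p_\gamma(\nu+\gamma)$. By \eqref{eq-spectral}, the product of these polynomial matrices is
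$$\prod_{\gamma\ne\beta}\big(p_\gamma(\nu+\beta)-p_\gamma(\nu+\gamma)\big)\,\Pi_\beta(\nu).$$
The $p_\gamma$ can be chosen independently. So the common denominator of $\Pi_\beta$ divides $\prod_{\gamma\neq\beta}g_\gamma$, where $g_\gamma$ is the greatest common divisor of all $p(\nu+\beta)-p(\nu+\gamma)$ with $p$ invariant.

Put $\lambda=\nu+\beta$ and $\delta=\gamma-\beta$. Taking $p=|\cdot|^2$, we see that $g_\gamma$ divides the affine function $2\la\lambda,\delta\ra+|\delta|^2$. Suppose that $g_\gamma$ is not constant. Invariants separate orbits, so $\lambda+\delta\in W\lambda$ on the zero set of this function. As $W$ is finite, a single $w\in W$ satisfies $w\lambda=\lambda+\delta$ on the whole hyperplane. Then $w\ne1$ fixes $\delta^\perp$ pointwise, so $w=s_a$ and $\delta=ka$ for some $a\in R^+$. Here $k\in\Z$, because every root belongs to a basis of $L$. Finally, $2\la\lambda,\delta\ra+|\delta|^2=k|a|^2(\lambda_a+k)$.
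\end{proof}

\begin{proposition}\label{prop-bound}
Let $f$ be a polyharmonic function on $M$ which is rational or algebraic. Put $\Lambda=\hat L$ in the first case and $\Lambda=L_\Q$ in the second. Then $\tau^{m+1}(f)=0$, where
$$m=\max\{m(\nu)\mid \rho+\nu\in\Lambda,\ |\nu|=|\rho|\}.$$
\end{proposition}

\begin{proof}
First fix a convex set $B$ and a point $\nu$ with $\rho+\nu\in\Lambda$. Put
$$h(x)=x^{m+1}\prod_{c_\beta(\nu)\neq0}(x-c_\beta(\nu))^{|R^+|+1}$$
and choose $\zeta\in\fa^*$ orthogonal to no root. For small $t\ne0$, equation \eqref{eq-spectral} gives
$$h(\tau^B(\nu+t\zeta))=\sum_{\beta\in B} h(c_\beta(\nu+t\zeta))\,\Pi_\beta(\nu+t\zeta).$$
By Lemma~\ref{lem-poles}, $\Pi_\beta(\nu+t\zeta)$ has a pole of order at most $m(\nu+\beta)$ at $t=0$. This number is always at most $|R^+|$, and it is at most $m$ if $c_\beta(\nu)=0$. So every term tends to zero, and $h(\tau^B(\nu))=0$. For every $r$, the ideal of $\C[x]$ generated by $h$ and $x^r$ contains $x^{m+1}$. Therefore, for a column vector $v$ with entries in any $\cU$-module,
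\begin{equation}\label{eq-jordan}
\tau^B(\nu)^rv=0\quad\Longrightarrow\quad\tau^B(\nu)^{m+1}v=0.
\end{equation}

Next we expand $f^*$ in a formal series. Choose $H_0\in\fa$ such that the numbers $a_j(H_0)$ are positive and linearly independent over $\Q$, and order $L_\Q$ totally by the value at $H_0$. Let $\mathbb K$ be an algebraic closure of the field of rational functions on $N$. Let $\mathbb K((\Lambda))$ be the field of series $\sum_{\mu\in\Lambda}\varphi_\mu e^\mu$ with $\varphi_\mu\in\mathbb K$ and well-ordered support. It contains $\cF(\Lambda)$, and it is algebraically closed when $\Lambda=L_\Q$, see \cite{Mac}. In both cases, Lemma~\ref{lem-fields} shows that the field $\cF(\Lambda)(f^*)$ embeds in $\mathbb K((\Lambda))$ over $\cF(\Lambda)$.

In characteristic zero, derivations extend uniquely to algebraic extensions. Thus $\fn$ acts on $\mathbb K$, and $\fn$ and $\fa$ act termwise by derivations on $\mathbb K((\Lambda))$. By the same uniqueness, the embedding commutes with these derivations. So it commutes with $\tau$, which acts on series termwise by \eqref{eq-tau}.

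Let $b$ be the least value of $\mu(H_0)$ on the support of $f^*$. The series supported in $\{\mu(H_0)\ge b\}$ form a $\tau$-stable space. Fix an exponent $\rho+\nu\in\Lambda$ in this half-space and put
$$B=\{\beta\in-L^+\mid(\rho+\nu+\beta)(H_0)\ge b\}.$$
This set is finite and convex. On our space of series, taking the coefficients at $\rho+\nu+B$ intertwines $\tau$ with $\tau^B(\nu)$. By \eqref{eq-jordan}, the coefficient of $e^{\rho+\nu}$ in $\tau^{m+1}(f^*)$ vanishes. The exponent was arbitrary, so $\tau^{m+1}(f^*)=0$, and \eqref{eq-duality} completes the proof.
\end{proof}

\section{The construction}\label{sec-construction}

We now produce functions which attain the bound. Let $x_j:N\to\R$ be the homomorphism whose differential is $1$ on $X_{\alpha_j,1}$ and $0$ on the other basis vectors. Consider the character $\chi=\exp(i\sum_j|a_j|x_j)$ of $N$. By \eqref{eq-tau} we have $\tau(\chi e^{\rho+\nu})=\chi\,T(e^{\rho+\nu})$, where
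$$T(e^{\rho+\nu})=(|\nu|^2-|\rho|^2)e^{\rho+\nu}-\sum_j|a_j|^2e^{\rho+\nu+a_j}.$$
A formal series $\sum_{\beta\in L^+}u_\beta e^{\rho+\nu+\beta}$ is an eigenvector of $T$ for the eigenvalue $|\nu|^2-|\rho|^2$ exactly when
\begin{equation}\label{eq-recursion}
(2\la\nu,\beta\ra+|\beta|^2)\,u_\beta=\sum_j|a_j|^2u_{\beta-a_j}.
\end{equation}
Let $u_\beta(\nu)$ be the rational solution with $u_0=1$. For $B=\{\gamma\mid0\le\gamma\le\beta\}$, the column of $\Pi_0$ with index $0$ is the eigenvector of $\tau^B$ with eigenvalue $c_0$ and leading entry $1$. So $u_\beta(\nu)$ is the scalar by which the $(\beta,0)$-entry of $\Pi_0$ acts on $\chi$. By Lemma~\ref{lem-poles}, its denominator is a product of distinct factors $\nu_a+k$ with $a\in R^+$ and $k\ge1$. It follows that the coefficients of
$$
J_\nu=g(\nu)\sum_{\beta\in L^+}u_\beta(\nu)\,e^{\rho+\nu+\beta},
\qquad g(\nu)=\prod_{a\in R^+}\frac1{\Gamma(1+\nu_a)},
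$$
are entire in $\nu$, and that $T(J_\nu)=(|\nu|^2-|\rho|^2)J_\nu$ for all $\nu$.

The next lemma extends the identity $I_{-k}=I_k$ for Bessel functions. It belongs to the theory of \cite{GW,Has}, and we include a direct proof in our normalisation.

\begin{lemma}\label{lem-bessel}
If $a\in R$ and $\nu_a\in\Z$, then $J_{s_a\nu}=J_\nu$. Moreover, $J_\nu\neq0$ for every $\nu\in\fa^*_\C$.
\end{lemma}

\begin{proof}
For the first statement, it suffices to consider a hyperplane $\cH=\{\nu_a=-k\}$ with $a\in R^+$ and $k\ge1$. There $s_a\nu=\nu+ka$. Call $\nu\in\cH$ generic if $\nu_b\notin\Z$ for all $b\in R^+\setminus\{a\}$ and $2\la\nu,\beta\ra+|\beta|^2\ne0$ for all $\beta\in L^+\setminus\{0,ka\}$. Such points are dense in $\cH$. At a generic point, $g(\nu)=0\ne g(\nu+ka)$, and a solution of \eqref{eq-recursion} is determined by $u_0$ and $u_{ka}$. Hence
$$J_\nu=\psi(\nu)J_{\nu+ka},\qquad \psi(\nu)=u_{ka}(\nu)\,g(\nu)/g(\nu+ka).$$
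The function $\psi$ is rational on $\fa_\C^*$, since the arguments of corresponding Gamma factors differ by integers, and it is regular at the generic points of $\cH$. Write $\psi|_\cH=\psi_1/\psi_2$ with polynomials $\psi_1,\psi_2$. By continuity,
\begin{equation}\label{eq-psi}
\psi_2(\nu)J_\nu=\psi_1(\nu)J_{s_a\nu}\quad\text{for all }\nu\in\cH.
\end{equation}
It is enough to show that $\psi|_\cH=1$.

Suppose first that $a$ is simple. Then \eqref{eq-recursion} gives
$$u_{ka}(\nu)=\frac{\Gamma(1+\nu_a)}{k!\,\Gamma(1+\nu_a+k)}.$$
As $s_a$ permutes $R^+\setminus\{a\}$, the other Gamma factors cancel on $\cH$. This leaves $\psi=\Gamma(1+\nu_a+2k)/(k!\,\Gamma(1+\nu_a+k))=1$.

Consequently $J_{w\nu}=J_\nu$ for all $\nu\in\hat L$ and $w\in W$. Choosing $w\nu$ dominant, we have $g(w\nu)\ne0$, so $J_\nu\neq0$ for $\nu\in\hat L$. For an arbitrary root $a$, equation \eqref{eq-psi} now gives $\psi_1=\psi_2$ on $\cH\cap\hat L$. This set is Zariski dense in $\cH$, because every coroot belongs to a basis of the coroot lattice. Thus $\psi|_\cH=1$.

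Finally, let $\nu$ be arbitrary. The roots $a$ with $\nu_a\in\Z$ form a root system $R'$, which is the same for all points in the orbit of $\nu$ under its Weyl group $W'$. Hence $J_{w\nu}=J_\nu$ for $w\in W'$. Choose $w\in W'$ with $(w\nu)_a\ge0$ for all $a\in R'\cap R^+$. Then $g(w\nu)\ne0$, so $J_\nu\ne0$.
\end{proof}

\begin{proposition}\label{prop-construction}
Let $\nu\in\fa^*$ satisfy $|\nu|=|\rho|$ and put $m=m(\nu)$. Then there is a finite sum
$$f=\sum_{\mu\in\rho+\nu+L}\varphi_\mu(x_1,\dots,x_\ell)\,e^\mu,$$
with polynomials $\varphi_\mu$, which is proper $(m+1)$-harmonic on $X$.
\end{proposition}

\begin{proof}
Let $R'$ and $W'$ be as in the last proof. The polynomial
$$p(\zeta)=\prod_{a\in R',\ \nu_a>0}\la a,\zeta\ra$$
has degree $m$. Since $W'\nu\subset\nu+L$, the expression
$$F(\zeta)=\sum_{w\in W'}\frac{e^{-\zeta}J_{w\nu+\zeta}}{p(w^{-1}\zeta)}$$
is a formal series with exponents in the fixed subset $\rho+W'\nu+L^+$ of $\rho+\nu+L$. Its coefficients are meromorphic in $\zeta\in\fa_\C^*$, with at most simple poles along the hyperplanes $b^\perp$, $b\in R'$. On $b^\perp$ we have $J_{s_bw\nu+\zeta}=J_{w\nu+\zeta}$ by Lemma~\ref{lem-bessel}, while $1/p(w^{-1}\zeta)$ and $1/p(w^{-1}s_b\zeta)$ have opposite residues. So the poles cancel in pairs, and the coefficients of $F$ are entire.

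Put $T_\zeta=e^{-\zeta}\,T\,e^\zeta-|\zeta|^2$. Because $|\nu|=|\rho|$, we have
$$T_\zeta^j(F(\zeta))=\sum_{w\in W'}\frac{(2\la w\nu,\zeta\ra)^j}{p(w^{-1}\zeta)}\,e^{-\zeta}J_{w\nu+\zeta}.$$
Take $\zeta$ orthogonal to no root, replace it by $t\zeta$ and let $t\to0$ in each coefficient. As $J_{w\nu}=J_\nu$, we get
\begin{equation}\label{eq-block}
T^{m+1}(F(0))=0,\qquad T^m(F(0))=2^mC(\zeta)J_\nu,
\end{equation}
where $C(\zeta)=\sum_{w\in W'}\la\nu,w^{-1}\zeta\ra^m/p(w^{-1}\zeta)$.

We claim that $C\not\equiv0$. Let $p_0$ be the product of the forms $\la a,\cdot\ra$ over the $a\in R^+$ with $\nu_a=0$. Then $\varpi=p\,p_0$ is the product over a positive system of $R'$, so it is skew under $W'$. Hence
$$\varpi(\zeta)C(\zeta)=\sum_{w\in W'}\det(w)\,\big(p_0\la\nu,\cdot\ra^m\big)(w^{-1}\zeta).$$
Apply the constant coefficient operator $\varpi(\partial)$. The pairing $(p_1,p_2)\mapsto p_1(\partial)p_2$ is symmetric and positive definite on real forms of equal degree, and $\partial_\nu p_0=0$. So each term contributes the same number
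$$\varpi(\partial)\big(p_0\la\nu,\cdot\ra^m\big)=p_0(\partial)\,\partial_\nu^m\varpi=m!\,p(\nu)\,p_0(\partial)p_0>0.$$
This proves the claim. By \eqref{eq-block} and Lemma~\ref{lem-bessel}, the series $\chi F(0)$ is annihilated by $\tau^{m+1}$ but not by $\tau^m$.

It remains to pass to a finite sum. Expand $\chi$ in powers of the $x_j$. Give $x_j$ the degree $1$ and $e^\mu$ the degree $\mu(H_1)$, where $\alpha_j(H_1)=1$ for all $j$. On these monomials the last term of \eqref{eq-tau} acts as $\sum_je^{2\alpha_j}\partial^2/\partial x_j^2$, so $\tau$ preserves the degree. Each homogeneous component of $\chi F(0)$ is a finite sum. All of them are annihilated by $\tau^{m+1}$, and at least one is not annihilated by $\tau^m$.
\end{proof}

\section{The compact symmetric spaces and Lie groups}

The two preceding sections give our main result. We keep the notation of Section~\ref{sec-duality}, in particular \eqref{eq-m}.

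\begin{theorem}\label{thm-symmetric}
Let $M$ be a Riemannian symmetric space of compact type and $r$ a positive integer.
\begin{enumerate}
\item[(a)] There is a rational proper $r$-harmonic function on $M$ if and only if
$$r\le1+m(\rho)=1+\#\Big\{\alpha\in\Sigma^+\ \Big|\ \frac\alpha2\notin\Sigma,\ \frac{\la\rho,\alpha\ra}{\la\alpha,\alpha\ra}\in\Z\Big\}.$$
\item[(b)] There is an algebraic proper $r$-harmonic function on $M$ if and only if
$$r\le1+\max\{m(\nu)\mid\nu\in L_\Q,\ |\nu|=|\rho|\}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
No root is orthogonal to $\rho$, which gives the formula for $m(\rho)$. If $\rho+\nu\in\hat L$, then $\nu_a\in\Z$ exactly when $\rho_a\in\Z$, so $m(\nu)\le m(\rho)$. Also $\rho\in L_\Q$. Both upper bounds therefore follow from Proposition~\ref{prop-bound}.

For $\nu=-\rho$, the function of Proposition~\ref{prop-construction} lies in $\cF(L)$. For $\nu\in L_\Q$, some power of it lies in $\cF(L)$. By Lemma~\ref{lem-fields} and \eqref{eq-duality}, it is dual to a rational, respectively algebraic, proper $(m(\nu)+1)$-harmonic function on $M$. Repeated application of $\tau$ gives all lower orders.
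\end{proof}

\begin{theorem}\label{thm-groups}
Let $M$ be a compact connected semisimple Lie group with a biinvariant metric. For a positive integer $r$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a rational proper $r$-harmonic function on $M$.
\item[(b)] There is an algebraic proper $r$-harmonic function on $M$.
\item[(c)] $r\le1+\frac12(\dim M-\rank M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\Sigma$ is reduced and every root has multiplicity two. So $|R^+|=\frac12(\dim M-\rank M)$ and $\rho_{a_j}=1$ for all $j$. Thus $m(\rho)=|R^+|$, which is the largest possible value of $m$, and Theorem~\ref{thm-symmetric} applies.
\end{proof}

\begin{example}
The largest orders for the simple groups are as follows.
$$
\begin{array}{c|c|c|c|c|c|c|c}
\SU n&\SO n&\Syp n&G_2&F_4&E_6&E_7&E_8\\ \hline
1+n(n-1)/2&1+\lfloor (n-1)^2/4\rfloor&1+n^2&7&25&37&64&121
\end{array}
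$$
\end{example}

\begin{corollary}
On $\mathbb S^{2n}$ and $\R P^{2n}$, every algebraic polyharmonic function is harmonic. Every other irreducible symmetric space of compact type carries a rational proper biharmonic function.
\end{corollary}

\begin{proof}
We have $\rho_{a_j}=\frac12\dim\fg_{\alpha_j}+\dim\fg_{2\alpha_j}$. If $m(\rho)=0$, all these numbers lie in $\frac12+\Z$. The sum of two adjacent simple coroots is a coroot, so the rank must be one. Thus $m(\rho)=0$ exactly for the spaces of rank one with $\dim\fg_{\alpha_1}$ odd, which are $\mathbb S^{2n}$ and $\R P^{2n}$. In rank one, $|\nu|=|\rho|$ means $\nu=\pm\rho$, so the two bounds of Theorem~\ref{thm-symmetric} agree.
\end{proof}

\begin{example}
The two bounds can differ. For $\SU8/\SO8$ we may write $R=\{\varepsilon_i-\varepsilon_j\mid i\neq j\}$ and $\rho=\frac14(7,5,\dots,-7)$, so $m(\rho)=12$. The vector $\nu=(2,1,0,0,-1,-2,\frac12,-\frac12)$ has the same length, and $m(\nu)=15$.
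\end{example}

\begin{remark}
The numerators and denominators in Theorem~\ref{thm-groups} may involve several irreducible representations. We do not determine, in general, which orders occur when both come from one prescribed irreducible representation. The next section does this for the fundamental representations of $\SU n$.
\end{remark}

\section{The special unitary group $\SU n$}

Fix $1\le k<n$ and put $V=\Lambda^k\C^n$. We give the exterior algebra and its tensor powers the symmetric bilinear forms for which the standard bases are orthonormal, and write
$$[\xi,\eta](z)=(\xi,z\eta).$$
Thus $[e_I,e_J]$ is the minor with rows $I$ and columns $J$. If $\xi,\eta\in V$ are decomposable, then $[\xi,\eta]$ has the form $\det(YzZ)$ with constant matrices $Y,Z$ of sizes $k\times n$ and $n\times k$. For decomposable $\eta$ we put $V_\eta=\mathfrak{gl}_n(\C)\,\eta$. For example, if $\eta=e_{[k]}$ with $[k]=\{1,\dots,k\}$, then $V_\eta$ is spanned by the $e_J$ with $|J\setminus[k]|\le1$. A bracket of subspaces denotes the linear span of the brackets of their elements.

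\begin{theorem}\label{thm-minors}
Let $P,Q$ be linearly independent linear combinations of the $k\times k$ minors on $\SU n$. Then $f=P/Q$ is polyharmonic if and only if $Q=[\xi,\eta]$ for some $\xi,\eta\in V$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\xi$ and $\eta$ are decomposable, and $P$ is arbitrary,
\item[(b)] $\eta$ is decomposable and $P\in[V,V_\eta]$,
\item[(c)] $\xi$ is decomposable and $P\in[V_\xi,V]$.
\end{enumerate}
In these cases, $f$ is harmonic if $P\in[V,\eta]+[\xi,V]$, and proper biharmonic otherwise. In particular, a quotient of two $k\times k$ minors is harmonic if they have the same rows or the same columns, and proper biharmonic otherwise.
\end{theorem}

Since $f$ is invariant under scalars, we may work on $\Un n$. On holomorphic functions, the Laplacian and the operator $\kappa(f,h)=\la\nabla f,\nabla h\ra$ are
$$\tau=-\sum_{a,b}E_{ab}E_{ba},\qquad\kappa(f,h)=-\sum_{a,b}E_{ab}(f)E_{ba}(h).$$
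They preserve polynomials on $\C^{n\times n}$. They commute with translations by $\GL$, and with transposition, which interchanges $\xi$ and $\eta$. On $[V,V]$ we have $\tau=-c$ with $c=k(n-k+1)$.

We use skew Howe duality \cite{How}. The algebra $\mathfrak{gl}_3$ acts on $\Lambda(\C^n)^{\otimes3}=\Lambda(\C^n\otimes\C^3)$ and commutes with $\GL$. Its generator $F_{ij}$ moves a vector from the $j$-th factor to the $i$-th, and has transpose $F_{ji}$. For $i\ne j$, the anticommutation relations give
\begin{equation}\label{eq-howe}
\sum_{a,b}E_{ab}^{(i)}E_{ba}^{(j)}=k-A_{ij}\quad\text{on }V^{\otimes3},\qquad A_{ij}=F_{ji}F_{ij}.
\end{equation}
The same holds for two factors. Moreover, $V\otimes V$ is the orthogonal sum of the inequivalent irreducible modules $V_j$, $0\le j\le\min(k,n-k)$, whose Young diagrams have two columns of lengths $k\pm j$. The operator $A_{12}$ acts on $V_j$ as $j(j+1)$. We shall need two further facts.

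\begin{enumerate}
\item[(F1)] A vector $\xi\in V$ is decomposable if and only if $\xi\otimes\xi$ has no component in $V_2$. This is due to Eastwood and Michor \cite[Theorem 2]{EM}. Here $V_2=0$ if $\min(k,n-k)=1$.
\item[(F2)] Put $J_1=[k-1]\cup\{k+1\}$, and call the pairs $(ze_{[k]},ze_{J_1})$, $z\in\GL$, \emph{adjacent}. A linear map on $V$ of rank at least two sends some adjacent pair to linearly independent vectors.
\end{enumerate}
To prove (F2), choose $z$ such that no $ze_J$ lies in the kernel. If the images of $ze_I$ and $ze_J$ were proportional whenever $|I\setminus J|=1$, then all these images would be proportional.

For an adjacent pair $(x,y)$ we have $x\otimes y-y\otimes x\in V_1$, since for $z=1$ this is a highest weight vector of $V_1$. Similarly $x\otimes y+y\otimes x\in V_0$. Hence, for decomposable $\eta$,
\begin{equation}\label{eq-tangent}
A_{12}(\eta'\otimes\eta)=\eta'\otimes\eta-\eta\otimes\eta'\quad\text{for all }\eta'\in V_\eta.
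\end{equation}

\begin{lemma}\label{lem-bitension}
Let $P=[\xi',\eta']$ and $Q=[\xi,\eta]\ne0$, with $\eta$ decomposable. Then $f=P/Q$ satisfies
\begin{align}
Q^2\tau(f)&=-2\,[\xi'\otimes\xi,\ A_{12}(\eta'\otimes\eta)],\label{eq-tension}\\
Q^3\tau^2(f)&=-[F_{32}^2(\xi'\otimes\xi\otimes\xi),\ F_{31}^2F_{12}^2(\eta'\otimes\eta\otimes\eta)].\label{eq-bitension}
\end{align}
\end{lemma}

\begin{proof}
Let $Y$ be the bracket in \eqref{eq-tension}. By \eqref{eq-howe}, $\kappa(P,Q)=Y-kPQ$. Since $F_{12}(\eta\otimes\eta)=0$, we also have $\kappa(Q,Q)=-kQ^2$. Now \eqref{eq-tension} follows from the quotient rule $Q^3\tau(f)=2P\kappa(Q,Q)-2Q\kappa(P,Q)$.

Put $w=\eta'\otimes\eta\otimes\eta$, and $\{S\}=[\xi'\otimes\xi\otimes\xi,Sw]$ for $S$ in the enveloping algebra of $\mathfrak{gl}_3$. This function is unchanged when the indices $2$ and $3$ are interchanged in $S$. We have $YQ=\{A_{12}\}$ and $\tau(Q^{-2})=(2c-6k)Q^{-2}$, and \eqref{eq-howe} gives
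$$Q\,\tau(Y)=\{(2A_{12}-2c-2k)A_{12}\},\qquad\kappa(Y,Q)=\{(A_{13}+A_{23}-2k)A_{12}\}.$$
Applying $\tau$ to $-2YQ^{-2}$, we obtain
$$Q^3\tau^2(f)=-4\,\{(A_{12}-2A_{13}-2A_{23})A_{12}\}.$$
Let $S_{ij}=F_{i1}F_{j1}F_{1i}F_{1j}$. As $F_{23}w=F_{32}w=0$, the commutation relations of $\mathfrak{gl}_3$ yield
\begin{align*}
A_{12}^2w&=(S_{22}+2A_{12})w,& A_{13}A_{12}w&=(S_{23}+A_{13})w,\\
A_{23}A_{12}w&=(A_{12}-A_{13})w,& F_{23}^2F_{31}^2F_{12}^2w&=(2S_{22}-8S_{23}+2S_{33})w.
\end{align*}
By the symmetry in $2$ and $3$,
$$Q^3\tau^2(f)=-4\,\{S_{22}-2S_{23}\}=-\{F_{23}^2F_{31}^2F_{12}^2\}.$$
Transposing $F_{23}^2$ gives \eqref{eq-bitension}.
\end{proof}

\begin{lemma}\label{lem-denominator}
Let $P,Q\in[V,V]$ be linearly independent. If $P/Q$ is polyharmonic, then $Q=[\xi,\eta]$ with $\xi$ or $\eta$ decomposable.
\end{lemma}

\begin{proof}
For a polynomial $h$ on $\C^{n\times n}$, consider the degree in $s$ of $h(z+s\,uv^t)$, where $z$ and the column vectors $u,v$ are indeterminate. This degree is additive on products, positive for non-constant $h$, and equal to $1$ for $Q$. So $Q$ is irreducible, and it does not divide $P$. By induction, $Q^{2r+1}\tau^r(P/Q)$ is a polynomial congruent to $(2r)!\,P\,\kappa(Q,Q)^r$ modulo $Q$. Hence $Q$ divides $\kappa(Q,Q)$.

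Write $Q=\sum_i[\xi_i,\eta_i]$. For some form $h$ of degree $k$ we now have
\begin{equation}\label{eq-characteristic}
Qh=\kappa(Q,Q)+kQ^2=\sum_{i,l}[F_{12}(\xi_i\otimes\xi_l),F_{12}(\eta_i\otimes\eta_l)].
\end{equation}
The right-hand side lies in the ideal of the minors of size $k+1$, so it vanishes on the irreducible variety of matrices of rank at most $k$. By polarisation, no non-zero form of degree $k$ vanishes on all sums of $k$ matrices of rank at most one. Therefore $h=0$.

Consider the bilinear form $q(x,y)=\sum_i(\xi_i,x)(\eta_i,y)$ on $V$. By the linear independence of matrix coefficients, the vanishing of \eqref{eq-characteristic} means that $q\otimes q$ vanishes on $V_j\times V_j$ for every $j\ge1$. Suppose that $q$ has rank at least two. Apply (F2) to $x\mapsto q(x,\cdot)$, obtaining an adjacent pair $(x,x')$, and then to $y\mapsto(q(x,y),q(x',y))$, obtaining $(y,y')$. Then
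$$q(x,y)q(x',y')-q(x,y')q(x',y)\ne0,$$
which contradicts the case $j=1$. So $Q=[\xi,\eta]$. The case $j=2$ says that $\xi\otimes\xi$ or $\eta\otimes\eta$ has no component in $V_2$, and (F1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-minors}]
By Lemma~\ref{lem-denominator}, after transposing and translating if necessary, we may assume that $Q=[\xi,\eta]$ with $\eta=e_{[k]}$. If $\xi$ is decomposable, then $F_{32}(\xi'\otimes\xi\otimes\xi)=0$. If $\eta'\in V_\eta$, then $F_{12}^2(\eta'\otimes\eta)=0$. By \eqref{eq-bitension} and linearity in $P$, the function $f$ is biharmonic in cases (a) and (b).

Right translation by an invertible upper triangular matrix multiplies $Q$ by a constant. So the space of all $P$ with $P/Q$ polyharmonic is stable under these translations. Using the diagonal matrices, we see that it has the form $\bigoplus_J[\Xi_J,e_J]$ with subspaces $\Xi_J\subset V$. Using the $E_{ab}$ with $a<b$, we see that $\Xi_J\subset\Xi_I$ whenever $I\le J$ entry by entry.

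Suppose that $\xi$ is not decomposable and that this space is larger than $[V,V_\eta]$. Then it contains some $P=[\xi',e_{J_2}]\ne0$ with $J_2=[k-2]\cup\{k+1,k+2\}$. We have
$$F_{31}^2F_{12}^2(e_{J_2}\otimes\eta\otimes\eta)=\pm4\,\eta\otimes e_{[k-2]}\otimes e_{[k+2]},$$
so \eqref{eq-bitension} becomes
$$\tau^2(f)=\pm4\,Q^{-3}\,[\xi',\eta]\,[\xi\otimes\xi,v],\qquad v=F_{12}^2(e_{[k-2]}\otimes e_{[k+2]}).$$
Here $v$ is a highest weight vector of $V_2$, so $\tau^2(f)\ne0$ by (F1). For the right translations, $\tau^2(f)$ is a highest weight vector of weight $\mu=\varepsilon_{k+1}+\varepsilon_{k+2}-\varepsilon_{k-1}-\varepsilon_k$. Thus $\tau$ multiplies it by
$$-\sum_a\mu_a^2-\sum_{a<b}(\mu_a-\mu_b)=4,$$
and $f$ is not polyharmonic. This contradiction proves the first assertion.

The space of all $P$ with $P/Q$ harmonic also has the form $\bigoplus_J[\Xi_J,e_J]$, with $\Xi_J\subset\Xi_{J_1}$ for $J\neq[k]$. If $\xi'\in\Xi_{J_1}$, then \eqref{eq-tension} and \eqref{eq-tangent} give $(\xi',y)(\xi,x)=(\xi',x)(\xi,y)$ for all adjacent pairs $(x,y)$. By (F2), $\xi'$ is a multiple of $\xi$. So every such $P$ lies in $[V,\eta]+[\xi,V]$.

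Conversely, let $P=[\xi',\eta]+[\xi,\eta']$. By \eqref{eq-tension}, the first summand contributes nothing to $\tau(f)$, since $A_{12}(\eta\otimes\eta)=0$. The second contributes a multiple of $[\xi\otimes\xi,A_{12}(\eta'\otimes\eta)]$. In case (a) this vanishes because $A_{12}$ is symmetric and annihilates $\xi\otimes\xi$. In case (b) we have $\eta'\in V_\eta$, and it vanishes by \eqref{eq-tangent}.
\end{proof}

\end{document}
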